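# Front propagation in smectic C* liquid crystals under time-dependent and random fields: exact speeds and logarithmic delays

Claude

*Autonomous unpublished manuscript*

We study switching fronts in a ferroelectric chiral smectic (SmC\*) when the polarity of the electric field follows an arbitrary protocol. The front speed is obtained exactly. It depends only on the mean field, and it has the nonlinear marginal stability form below an explicit threshold and the linear form above it. For random protocols we also locate the front to within $o(\ln t)$. Below the threshold it stays at a bounded distance from an exact solution. At the threshold it lags by $\gamma\ln t$, and above it by $(2\gamma+\frac12)\ln t$ decay lengths. Here $\gamma$ is the persistence exponent of a Brownian motion above a frozen Brownian path. Any nonzero noise strength gives $\gamma>\frac12$, so the constant-field coefficients $\frac12$ and $\frac32$ both increase.

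---

A strong electric field parallel to the layers of a SmC\* aligns the polarization everywhere except in thin twist walls. When the field changes sign, these walls launch fronts that reverse the polarization [1,2]. Van Saarloos, van Hecke and Hołyst [3] found the speed of such a front after a single reversal. Depending on the fields, the front is either *pushed* and moves with the speed of an explicit solution (nonlinear marginal stability), or *pulled* and moves with the linear spreading speed (linear marginal stability). Crooks, Grinfeld and McKay [4] later studied this selection problem with anisotropic elasticity.

For equations with constant coefficients, much is now known about the position of the front as well. A pushed front has a bounded delay with respect to uniform motion [5]. A pulled front lags by $\frac32\ln t$ decay lengths [6], and a front at the cross-over lags by $\frac12\ln t$. The last value was predicted by Ebert and van Saarloos [7] and established by Giletti [8] and by An, Henderson and Ryzhik [9].

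Time-dependent coefficients are best understood under the KPP condition, which forces the front to be pulled. Propagation speeds in that case were studied by Nadin and Rossi [10]. For branching random walks in a time-random environment, Mallein and Miłoś [11,12] found a delay coefficient $2\gamma+\frac12$, with a new exponent $\gamma$. These results do not reach the cross-over, where the KPP condition fails. Exact walls in arbitrary time-dependent fields are known in micromagnetics [13], but an exact wall need not be the selected one.

In this paper we solve the selection problem for the SmC\* equation with a time-dependent drive:

*(i)* The speed formula of [3] extends to every polarity protocol that has a time average. The cross-over can therefore be tuned with the duty cycle.

*(ii)* Below the cross-over, the front follows the time integral of the field up to a bounded error. This holds even if the instantaneous field is always in the pulled range.

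*(iii)* At the cross-over, a random drive changes the delay from $\frac12\ln t$ to $\gamma\ln t$. To our knowledge, this is the first determination of the delay at a pushed–pulled transition in a time-random medium.

*(iv)* The coefficient $2\gamma+\frac12$ of [12] holds in the whole pulled regime, without the KPP condition and for drives that change sign.

In the dimensionless units of [3], the azimuthal angle obeys

$$\phi_t=\phi_{zz}+E\sin\phi-k\sin\phi\cos\phi,\qquad k=E^2+H^2/4,$$

where $H$ is the magnetic field. We let $E$ depend on time while $k>0$ stays constant. This covers every sequence of polarity reversals at fixed amplitude. It also covers every waveform $E(t)$ when the dielectric contribution to $k$ is negligible. Rescaling $t$ by $k$ and $z$ by $\sqrt k$ gives

$$\phi_t=\phi_{zz}+h(t)\sin\phi-\sin\phi\cos\phi,\qquad h=E/k. \tag{1}$$

The drive $h$ is any bounded, piecewise continuous function, and we write $A(t)=\int_0^t h$. The KPP condition fails whenever $h(t)<4$. We take initial data with

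$$0\le\phi_0\le\pi,\qquad \pi-\phi_0(z)\le Ce^{z},\qquad \phi_0(z)\le Ce^{-\mu z}, \tag{2}$$

which includes a step. The front position $X(t)$ is any point at which $\phi=\pi/2$.

**Theorem 1.**

(a) If $\limsup_{t\to\infty}|A(t)|/t<2$ and $\mu\ge1$, then $X(t)=A(t)+O(1)$.

(b) If $A(t)/t\to\bar h\ge2$ and $\mu>\lambda:=\sqrt{\bar h-1}$, then $X(t)/t\to2\lambda$.

The case $\bar h\le-2$, with the two tail conditions exchanged, follows from the symmetry $(\phi,z,h)\to(\pi-\phi,-z,-h)$.

For the finer result we assume:

**(R)** The drive is random, and $h(\cdot+\tau)$ has the same law as $h$ for some $\tau>0$. There are a standard Brownian motion $B$ and constants $\bar h$, $\sigma\ge0$, $K\ge1$ such that $A(t)=\bar ht+\sigma B_t+O(\ln^Kt)$ almost surely (a.s.).

Periodic drives satisfy (R) with $\sigma=0$. Pulses $\pm h_0$ of length $\tau$ with independent, identically distributed signs satisfy it with $\sigma^2=\tau(h_0^2-\bar h^2)$, by the Komlós–Major–Tusnády theorem [14].

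Throughout, $W$ is a Brownian motion with generator $\partial^2$ (variance 2 per unit time), independent of the drive. We use the following result of Mallein and Miłoś [11, Theorems 1.1 and 1.5]. Let $f(0)=0$ and $f(s)=o(s^{1/2-\eta})$ for some $\eta>0$. Let $\ell(n)\ge1$ with $\ln\ell(n)=o(\ln n)$, and let $0\le a_1<a_2\le\infty$. Then, a.s. as $n\to\infty$,

$$\mathbb P\Big(\ell(n)+W_s\ge\beta B_s+f(s)\ \ \forall s\le n,\quad \tfrac{W_n-\beta B_n}{\sqrt n}\in(a_1,a_2)\ \Big|\ B\Big)=n^{-\gamma(\beta/\sqrt2)+o(1)}. \tag{3}$$

The deterministic function $\gamma$ is strictly increasing and unbounded on $[0,\infty)$, and $\gamma(0)=\frac12$. The condition on $W_n$ may be dropped in (3). Indeed, by the FKG inequality, imposing $W_n>\beta B_n$ costs at most a factor $\mathbb P(W_n>\beta B_n\,|\,B)$, and this is $n^{-o(1)}$ by the law of the iterated logarithm.

**Theorem 2.** Assume (R) with $\bar h\ge2$, and let $\mu>\lambda=\sqrt{\bar h-1}$. Put $\gamma_*=\gamma\big(\sigma/(\sqrt2\,\lambda)\big)$.

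(a) If $\bar h=2$, then a.s.

$$X(t)=A(t)-\gamma_*\ln t+o(\ln t).$$

(b) If $\bar h>2$, then

$$X(t)=2\lambda t+\frac{A(t)-\bar ht}{\lambda}-\frac{2\gamma_*+\frac12}{\lambda}\ln t+o(\ln t),$$

where the error divided by $\ln t$ tends to zero in probability.

We prove the theorems regime by regime and then return to the physical units. Constants $C,c>0$ may depend on the drive and on $\phi_0$, but not on time.

*Pushed regime.* Put

$$\psi=\ln\tan(\phi/2),\qquad \Theta=\tanh\psi=-\cos\phi,\qquad G=\psi+z-A(t).$$

Since $d\phi/d\psi=\sin\phi$, Eq. (1) becomes $\psi_t=\psi_{zz}-\Theta(\psi_z^2-1)+h$, that is,

$$G_t=G_{zz}+\Theta\,G_z(2-G_z). \tag{4}$$

Constants solve (4). Thus the wall $\Phi(z-A(t))$, with $\Phi(z)=2\arctan e^{-z}$, solves (1) for every drive. The following barrier, in the spirit of Fife and McLeod [15], shows that the front cannot run ahead of this wall.

**Lemma 1.** If $\liminf A(t)/t>-2$ and $\mu\ge1$, there is $C_0$ such that $G(t,z)\le C_0$ for all $t\ge0$ and $z\ge A(t)+C_0$.

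*Proof.* Choose $\omega>-2$ and $\delta>0$ with $A(t)\ge(\omega+\delta)t-C$. Choose $0<\nu<\omega+2$, and $R$ with $\phi_0\le\pi/2$ on $[R,\infty)$. In the region $z>\omega t+R$, set

$$\zeta=e^{-\nu(z-\omega t-R)},\qquad r=\frac{\zeta}{1-\zeta},\qquad \bar G=g(t)-\ln(1-\zeta),$$

with $g$ increasing. The corresponding angle $\bar\phi$ equals $\pi$ on the boundary of the region. With $\bar\Theta=\tanh(\bar G-z+A)$,

$$\bar G_t-\bar G_{zz}-\bar\Theta\bar G_z(2-\bar G_z)=g'+\nu r\big[\omega-\nu+2\bar\Theta-(1-\bar\Theta)\nu r\big].$$

We have $1-\bar\Theta\le2(1-\zeta)^2e^{-2(A+g-z)}$. For $z\le A+g-J$, both $1-\bar\Theta$ and $(1-\bar\Theta)r$ are therefore at most $2e^{-2J}$. Fix $J>0$ so large that the bracket is nonnegative there.

For $z\ge A+g-J$ and $g(0)$ large, we have $\zeta\le\frac12e^{-\nu\delta t}$. Then $r\le e^{-\nu\delta t}$, and the bracket is at least $-C_1$, where $C_1=|\omega|+2+3\nu$.

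The choice $g'=\nu C_1e^{-\nu\delta t}$ thus makes $\bar\phi$ a supersolution, with $g$ bounded. By (2), $\bar\phi\ge\phi_0$ at $t=0$ if $g(0)$ is large. Comparison gives $G\le g(\infty)+\ln2$ for $z\ge A+g(\infty)$. ∎

Lemma 1 gives $X\le A+C$. Its mirror image under the symmetry gives $X\ge A-C$ when $\limsup A/t<2$. This proves Theorem 1(a).

*Speed at and above the cross-over.* From now on $A(t)/t\to\bar h\ge2$. We use the notation

$$\kappa=\lambda-1,\qquad b(t)=\frac{A(t)-\bar ht}{\lambda},\qquad m(t)=2\lambda t+b(t),\qquad y=z-2\lambda t.$$

For large $R$, the datum $\phi_0$ lies between $\min\{\Phi(z+R),(-z-R)_+\}$ and $\min\{\pi,e^{-\mu(z-R)}\}$. Both functions satisfy (2). By comparison, it suffices to treat these two data.

For them, the shape defect $w=-\phi_z-\sin\phi$, a quantity we borrow from [9], is initially bounded, nonnegative and not identically zero. It stays bounded by the usual gradient estimate, and differentiating (1) gives

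$$w_t=w_{zz}+(h\cos\phi-1-w\sin\phi)\,w. \tag{5}$$

Hence $w>0$ for $t>0$. Since $G_z=-w/\sin\phi$, we get $G_z\le0$ and $\psi_z\le-1$. In particular $X(t)$ is unique, and for $J\ge0$,

$$\phi(t,z)\ge2e^{-J}\quad\Longrightarrow\quad X(t)\ge z-J. \tag{6}$$

All our upper bounds come from comparison with a diffusion that is swept backward once it falls behind the front.

**Lemma 2.** Fix $t$ and put $y_t=X(t)-2\lambda t$. Let $\chi(s,y)\in[0,1]$ be Lipschitz for $s\le t$ and vanish wherever $\psi<0$. Let $Y$ solve $dY=-2(\kappa+\chi(s,Y))\,ds+dW$. Then, with $C$ independent of $t$ and $\chi$,

$$e^{\lambda(X(t)-m(t))}\le Ce^{\kappa y_t+\kappa^2t}\int_0^\infty e^{-(\mu-1)x}\,\mathbb P_x(Y_t>y_t)\,dx. \tag{7}$$

*Proof.* By Lemma 1, $G\le C_0+1$ wherever $\psi\le1$. Choose a smooth, bounded, increasing function $F$ with $F(G)=e^G$ for $G\le C_0+1$ and $F''\ge-F'/2$ everywhere. For $U=F(G)$, Eq. (4) gives

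$$U_t-U_{zz}-2\Theta U_z=-(\Theta F'+F'')\,G_z^2\le0.$$

The inequality holds because either $F''=F'$, or $\psi>1$ and so $\Theta>\frac12$.

Now $U_z\le0$ and $\Theta\ge\chi-1$. In the moving frame we therefore have

$$U_s\le U_{yy}+2(\kappa+\chi)U_y.$$

The bounded function $Q(s,y)=\int_0^\infty e^{-(\mu-1)x}\mathbb P_x(Y_s>y)\,dx$ satisfies this relation with equality, as one sees by integrating the Fokker–Planck equation in $y$. By (2), $U\le CQ$ at time zero, and hence up to time $t$. At the front, $U=e^{X-A}=e^{\lambda(X-m)-\kappa y_t-\kappa^2t}$, since $\bar h-2\lambda=\kappa^2$. ∎

For $\chi=0$, the exponential Markov inequality gives $\mathbb P_x(Y_t>y)\le e^{\kappa(x-y)-\kappa^2t}$. As $\mu>\lambda$, Eq. (7) yields

$$X(t)\le m(t)+C. \tag{8}$$

For lower bounds we use the heat equation with an absorbing boundary, as in [16]. Let $u=\phi\,e^{\lambda(y-b)}$. Given times $s_0<s_1$ and a Lipschitz function $d$, let $p_d(x,y)$ be the density at $(s_1,y)$ of $W$ started at $(s_0,x)$ and killed on the curve $b+d$.

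**Lemma 3.** If $u(s_0,\cdot)\ge\varepsilon$ on an interval $I$, and $\varepsilon^2\int_{s_0}^{s_1}e^{-2\lambda d(s)}ds\le1$, then $u(s_1,y)\ge c\,\varepsilon\int_Ip_d(x,y)\,dx$. The constant $c$ depends only on $\sup|h|$.

*Proof.* The reaction term in (1) is at least $(h-1)\phi-C_h\phi^3$, with $C_h=\sup|h|/6$. The passage from $\phi$ to $u$ turns $\phi_t=\phi_{zz}+(h-1)\phi$ into $u_t=u_{yy}$.

Let $P(s,y)\in[0,1]$ solve the heat equation in $y>b+d$, with zero boundary values and initial value $\mathbf 1_I$. Define

$$\underline\phi=\varepsilon\,e^{-\lambda(y-b)}\,P\,\exp\Big(-C_h\varepsilon^2\int_{s_0}^se^{-2\lambda d}\Big).$$

Then $\underline\phi\le\varepsilon e^{-\lambda d}$, so $\underline\phi_t-\underline\phi_{zz}-(h-1)\underline\phi\le-C_h\underline\phi^3$. Thus $\underline\phi$ is a subsolution, and comparison finishes the proof. ∎

Apply Lemma 3 on $[1,t]$ to the straight barrier $b(s)+d(s)=\delta s+D$, with $\delta>0$. Since $b(s)=o(s)$, the integral condition holds for large $D$. One unit above the barrier, the killed density is $\exp(-\delta^2t/4+O(\ln t))$. There $\phi\ge\exp(-(\lambda\delta+\delta^2/4)t-o(t))$, and (6) gives

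$$\liminf X(t)/t\ge2\lambda+\delta-\lambda\delta-\delta^2/4.$$

Letting $\delta\to0$ and using (8) proves Theorem 1(b).

*Random drives: first estimates.* Assume (R), and put

$$\beta=\sigma/\lambda,\qquad \Lambda_T=(\ln T)^{K+1},\qquad L=(\ln t)^{2K+4}.$$

Almost surely, $|b-\beta B|\le L$ on $[0,t]$ for all large $t$. By the standard bounds on Brownian increments, a.s. for all large $T$ the inequality

$$|b(s)-b(s')|\le\Lambda\sqrt{1+|s-s'|} \tag{9}$$

holds on $[0,T]$ with $\Lambda=\Lambda_T$. The next lemma turns a small tail into a lower bound on the front position.

**Lemma 4.** Let $T=s_1-s_0\ge25$ and $\Lambda\ge1$, and assume (9) on $[s_0,s_1]$. Suppose that $u(s_0,\cdot)\ge\varepsilon$ on $b(s_0)+[x,x+1]$. Put $d=\lambda^{-1}\ln(\varepsilon\sqrt T)$, and assume $4\Lambda\le x-d\le\Lambda\sqrt T-1$. Then

$$X(s_1)\ge m(s_1)+d-C\Lambda^2\ln T.$$

*Proof.* Measure time from $s_0$ and write $f=b+d$. We claim that for $4\Lambda\le x'\le\Lambda\sqrt T$,

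$$p_d\big(f(0)+x',\,f(T)+4\Lambda\big)\ge e^{-C\Lambda^2\ln T}. \tag{10}$$

Let $\rho(s)^2=\min\{(x'/4\Lambda)^2+s,\ 1+T-s\}$. Divide $[0,T]$ at times $t_j$ into steps with equal increments of $\int ds/\rho^2$, of size between $\frac18$ and $\frac14$. There are $O(\ln T)$ steps. With $\rho_j=\rho(t_j)\ge1$, the length of step $j$ lies between $\rho_j^2/10$ and $\rho_j^2/2$.

On step $j$, the function $f$ oscillates by at most $\frac54\Lambda\rho_j$, and $\rho_j/\sqrt2\le\rho_{j+1}\le2\rho_j$. Put $I_j=f(t_j)+\rho_j[4\Lambda,4\Lambda+1]$. All points of $I_j$ and $I_{j+1}$ then lie above the maximum of $f$ on this step, by an amount between $\Lambda\rho_j$ and $C\Lambda\rho_j$.

By the reflection principle, the density for going from $I_j$ to $I_{j+1}$ without touching that maximum is at least $\rho_j^{-1}e^{-C\Lambda^2}$. Multiplying these bounds and integrating over the intermediate intervals gives (10).

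By Lemma 3 and (10), at the final time and at $y=f(T)+4\Lambda$,

$$\phi\ge c\,\varepsilon\,e^{-\lambda d-4\lambda\Lambda}\,e^{-C\Lambda^2\ln T}\ge e^{-C'\Lambda^2\ln T}.$$

Now apply (6). ∎

Use Lemma 4 on $[1,s]$, for large $s$, with $x=0$, $\Lambda=\Lambda_s$ and $\varepsilon=T^{-1/2}e^{-4\lambda\Lambda}$. It gives $X(s)\ge m(s)-C(\ln s)^{2K+3}$. Hence, a.s. for large $t$,

$$X(s)\ge m(s)-L+1\qquad\text{for all }s\le t. \tag{11}$$

We now feed this rough bound into Lemma 2. By (11) we may take

$$\chi(s,y)=\min\{1,\,(b(s)-L+1-y)_+\}.$$

Let $\mathcal S$ be the set of paths that stay above $b-3L$ up to time $t$. Since $Y_s\le x-2\kappa s+W_s$, removing the constant drift gives

$$\mathbb P_x(Y\in\mathcal S,\ Y_t>y_t)\le e^{\kappa(x-y_t)-\kappa^2t}\,\mathcal E_x,\qquad \mathcal E_x=\mathbb E_x\big[e^{-\kappa(W_t-y_t)};\,W\in\mathcal S,\ W_t>y_t\big].$$

For the remaining paths, let $\hat{\mathbb P}_x$ be the law under which $dY=-2\chi\,ds+d\hat W$, with $\hat W_0=0$. The Girsanov density is $d\mathbb P_x/d\hat{\mathbb P}_x=e^{-\kappa\hat W_t-\kappa^2t}$. Since $\hat W_t\ge Y_t-x$, it is at most $e^{\kappa(x-y_t)-\kappa^2t}$ on $\{Y_t>y_t\}$.

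By (11), a path outside $\mathcal S$ that ends above $y_t$ hits $b-3L$ at a first time $S_1$, and first returns to $b-L$ at a time $S_2\le t$. Between these times $\chi=1$. With $\Delta=S_2-S_1$, Eq. (9) gives

$$\hat W_{S_2}-\hat W_{S_1}\ge2L+2\Delta-\Lambda_t\sqrt{1+\Delta}\ge L+\Delta.$$

The probability that a Brownian motion of variance 2 ever reaches the line $L+\Delta$, $\Delta\ge0$, is $e^{-L}$.

Insert both estimates into (7), and use $\mathcal E_x\le1$ for $x>L$. The result is

$$e^{\lambda(X(t)-m(t))}\le C\sup_{0\le x\le L}\mathcal E_x+Ce^{-cL}. \tag{12}$$

The last term decays faster than every power of $t$.

For the matching lower bounds we use the barrier $b+d_0$, where $d_0(s)=2\ln(2+s)$. By (R), there is an a.s. finite integer $N$ such that

$$(b+d_0)(1+s)\le\beta(B_{1+s}-B_1)+N\ln^K(3+s)\qquad\text{for all }s\ge0.$$

Let $I_0=N\ln^K3+[2,3]$. Consider the event in (3) for the Brownian motion $B_{1+s}-B_1$, with $\ell=1$ and $f(s)=N(\ln^K(3+s)-\ln^K3)$. There are only countably many values of $N$, so (3) holds a.s. for this choice. A path started at time 1 in $I_0$ stays above $b+d_0$ until time $1+n$ whenever its increments lie in this event. We call this the *forward estimate*.

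*Delay at the cross-over.* Here $\lambda=1$, $\kappa=0$ and $m=A$. For $x\le L$ we have

$$\mathcal E_x\le\mathbb P(5L+W_s\ge\beta B_s\ \ \forall s\le t\mid B).$$

Equations (3) and (12) therefore give $X(t)\le A(t)-\gamma_*\ln t+o(\ln t)$ a.s.

Lemma 3 is too weak for the reverse inequality, so we work with the shape defect. By (5), the function $q=we^{y-b}=we^{z-A}$ satisfies

$$q_t=q_{yy}-Vq,\qquad V=h(1-\cos\phi)+w\sin\phi.$$

Lemma 1 gives $|V|\le C\phi\le Ce^{-(y-b)}$. Above $b+d_0$, therefore, $|V|\le C(2+s)^{-2}$, which is integrable in time. Comparison with the killed heat equation on $[1,t]$ gives

$$q(t,y)\ge c\int_{I_0}q(1,x)\,p_{d_0}(x,y)\,dx.$$

Since $q(1,\cdot)>0$, the forward estimate yields $\int_{b(t)}^\infty q(t,y)\,dy\ge t^{-\gamma_*+o(1)}$.

This integral controls the delay, because

$$-\partial_ze^{G}=\frac{q}{1+\cos\phi}\ge\frac q2.$$

If $X(t)>A(t)$, the lower bound is trivial. Otherwise, as $G$ decreases in $z$,

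$$e^{X(t)-A(t)}=e^{G(t,X(t))}\ge e^{G(t,A(t))}\ge\frac12\int_{b(t)}^\infty q\,dy\ge t^{-\gamma_*+o(1)}.$$

This proves Theorem 2(a).

*Delay in the pulled regime.* Now $\kappa>0$, and the weight in $\mathcal E_x$ forces the path to end near the barrier. As in [12], we cut the path into three parts and treat the last part backward in time. For fixed $t$, the process $\tilde B_r=B_{t-r}-B_t$ is a standard Brownian motion. Hence (3) also holds for $\tilde B$, with convergence in probability.

By (8) and (11), $b(t)-L\le y_t\le b(t)+C$. Endpoints above $b(t)+L$ thus contribute at most $Ce^{-\kappa L}$ to $\mathcal E_x$.

For $x\in[0,L]$ and $|y-b(t)|\le L$, we bound the density $p_{-3L}(x,y)$ on $[0,t]$ by ignoring the barrier on the middle third. That third contributes at most $Ct^{-1/2}$. Each outer third contributes a survival probability bounded by (3) with $\ell=6L$, one for $B$ and one for $\tilde B$. Integrating over $y$ adds a factor $2L=t^{o(1)}$. So (12) gives

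$$e^{\lambda(X(t)-m(t))}\le t^{-2\gamma_*-1/2+o(1)}\quad\text{in probability}. \tag{13}$$

For the lower bound, put $T=36L^2$, $t_1=t-T$ and $n=(t_1-1)/3$. Choose $M\ge1$ so that $|\beta B|\le M\sqrt n$ on $[0,t]$ with probability as close to 1 as we wish. We estimate $p_{d_0}(x,y)$ on $[1,t_1]$, for $x\in I_0$ and $y\in b(t_1)+[4L,4L+1]$.

On the first third, use the forward estimate with $(a_1,a_2)=(4M,5M)$. On the last third, use (3) for $B_{t_1-r}-B_{t_1}$, with the same window, $\ell=1$ and $f=0$. This event keeps the reversed path above the barrier, since

$$(b+d_0)(t_1-r)\le b(t_1)+\beta(B_{t_1-r}-B_{t_1})+3L.$$

Each of the two pieces has probability $n^{-\gamma_*+o(1)}$. Each ends at a height between $3M\sqrt n-O(L)$ and $6M\sqrt n+O(L)$. On the middle third the barrier is below $2M\sqrt n$, so the reflection principle joins the two pieces with density at least $c_Mn^{-1/2}$.

Lemma 3, with a small fixed amplitude on $I_0$, now shows the following. For every $\eta>0$, with probability tending to 1,

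$$u(t_1,\cdot)\ge\varepsilon:=t^{-2\gamma_*-1/2-\eta}\qquad\text{on }b(t_1)+[4L,4L+1].$$

It remains to cross the short interval $[t_1,t]$. By the shift invariance in (R), inequality (9) holds there with $\Lambda=\Lambda_{T+\tau}$, with probability tending to 1. Apply Lemma 4 with $x=4L$. For large $t$ we have $-L\le d\le0$, so its hypotheses are met, and

$$X(t)\ge m(t)-\frac{2\gamma_*+\frac12+\eta}{\lambda}\ln t-C(\ln\ln t)^{2K+3}.$$

Since $\eta$ is arbitrary, this and (13) prove Theorem 2(b).

*Consequences for switching.* In the units of [3], Theorem 1 gives the front speed for any protocol with mean field $\bar E$:

$$v=\begin{cases}\bar E/\sqrt k, & |\bar E|\le2k,\\[3pt] 2\,\mathrm{sgn}(\bar E)\sqrt{|\bar E|-k}, & |\bar E|\ge2k.\end{cases} \tag{14}$$

For a constant field this is Eq. (11) of [3]. For a field $\pm E$ with mean $\bar E=\theta E$, $0<\theta\le1$, the pulled regime lies between the fields

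$$E^\dagger_{1,2}=\tfrac14\Big(\theta\mp\sqrt{\theta^2-4H^2}\Big),$$

and it disappears at $H=\theta/2$. The cross-over can thus be reached at fixed amplitude, and without a magnetic field, by changing the duty cycle.

The speed (14) is not the average of the constant-field speeds. Suppose that $h=\pm h_0$ periodically, with $h_0>2$ and $0<\theta h_0<2$. Either polarity alone gives a pulled front, and averaging these speeds would give $2\theta\sqrt{h_0-1}$. The true asymptotic speed in (1) is the larger value $\theta h_0$, for every period.

The delay distinguishes protocols that have the same speed. Periodic protocols give the coefficients $\frac12$ and $\frac32$. Shuffling the same pulses at random leaves (14) unchanged but increases both coefficients. At the cross-over, the coefficient for independent pulses is $\gamma\big(\sqrt{\tau(h_0^2-4)/2}\,\big)$, which grows without bound with the pulse length.

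These results concern a single front on the line, so they apply to a sample only until neighbouring fronts meet. They also require $k$ to be constant in time. For constant coefficients, expansions finer than our $o(\ln t)$ are available [6,7,9].

In summary, the SmC\* selection problem remains exactly solvable under arbitrary polarity switching. The mean field alone fixes the speed and decides whether the front is pushed or pulled. At and above the cross-over, the fluctuations of the field change the logarithmic delay through a single persistence exponent.

---

[1] P. E. Cladis, H. R. Brand and P. L. Finn, Phys. Rev. A **28**, 512 (1983).

[2] J. E. Maclennan, M. A. Handschy and N. A. Clark, Phys. Rev. A **34**, 3554 (1986).

[3] W. van Saarloos, M. van Hecke and R. Hołyst, Phys. Rev. E **52**, 1773 (1995); arXiv:patt-sol/9411001.

[4] E. C. M. Crooks, M. Grinfeld and G. McKay, Math. Meth. Appl. Sci. **41**, 88 (2018).

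[5] F. Rothe, Rocky Mountain J. Math. **11**, 617 (1981).

[6] M. Bramson, Mem. Amer. Math. Soc. **44**, no. 285 (1983).

[7] U. Ebert and W. van Saarloos, Physica D **146**, 1 (2000).

[8] T. Giletti, *Monostable pulled fronts and logarithmic drifts*, arXiv:2105.12611.

[9] J. An, C. Henderson and L. Ryzhik, *Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts*, arXiv:2208.02880; *Front location determines convergence rate to traveling waves*, arXiv:2307.09523.

[10] G. Nadin and L. Rossi, *Propagation phenomena for time heterogeneous KPP reaction-diffusion equations*, arXiv:1104.3686.

[11] B. Mallein and P. Miłoś, *Brownian motion and random walk above quenched random wall*, Ann. Inst. H. Poincaré Probab. Statist. **54**, 1877 (2018); arXiv:1507.08578.

[12] B. Mallein and P. Miłoś, *Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment*, Stochastic Process. Appl. **129**, 3239 (2019); arXiv:1507.08835.

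[13] A. Goussev, J. M. Robbins and V. Slastikov, Phys. Rev. Lett. **104**, 147202 (2010).

[14] J. Komlós, P. Major and G. Tusnády, Z. Wahrsch. Verw. Gebiete **34**, 33 (1976).

[15] P. C. Fife and J. B. McLeod, Arch. Rational Mech. Anal. **65**, 335 (1977).

[16] F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Netw. Heterog. Media **8**, 275 (2013).
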